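\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\la}{\longrightarrow}
\newcommand{\sheaf}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gr}{Gr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[Divisorial neighborhoods over $cA$ points]{Divisorial extremal neighborhoods over $cA$ points in any dimension and characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0\in X$ be a $cA$ singularity of any dimension and characteristic, and let $\Gamma\ni 0$ be a smooth subvariety not contained in the singular locus. We compute the symbolic Rees algebra of $\Gamma$ and show that it defines a divisorial extraction $Y\la X$ with canonical singularities. We then count the crepant divisors of $Y$ in terms of Newton polygons of the equation of $X$. In particular we decide exactly when $Y$ is terminal. The results also hold for singular centers that are divisors on a $cA$ complete intersection in $X$.
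\end{abstract}

\maketitle

\section{Introduction}

To follow a birational map between Mori fiber spaces link by link, one has to know the divisorial contractions with which a link can start. In practice a variety $X$ and a center $\Gamma\subset X$ are given by equations. One must decide whether there is a terminal contraction $E\subset Y\stackrel{f}{\la}\Gamma\subset X$, and if there is one, find it.

For curves in complex threefolds, the case of Gorenstein $Y$ is due to Mori~\cite{Mo82} and Cutkosky~\cite{Cut88}, and the general theory of contractions with irreducible fibers to Koll\'ar and Mori~\cite{KM92}. Tziolas~\cite{Tzi03,Tzi05} studied smooth curves through Gorenstein points. In~\cite{Tzi05}, which is our starting point, he classifies the contractions with irreducible central fiber over a $cA_n$ point as smoothings of certain surface germs. Existence for a given pair $\Gamma\subset X$ is expressed there by means of a subscheme of a deformation space, which is not computed~\cite[Theorem 3.3]{Tzi05}. Neighborhoods of this kind are also described in~\cite{Mo02,MP11,HTU17}. Ducat~\cite{Duc16} and Gr\"afnitz~\cite{Gra25} constructed extractions from several families of singular curves. Chen, Chen and Chen~\cite{CCC24} realized contractions to smooth curves as weighted blow ups.

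In this paper we solve the existence problem directly from the equations. The dimensions of $X$ and $\Gamma$ and the characteristic are arbitrary, and nothing is assumed about the fibers. If $\Gamma$ is smooth, there are coordinates $u,v$, $z=(z_1,\dots,z_g)$, $t=(t_1,\dots,t_m)$ in which
\[
X:\ uv=P(z,t),\qquad \Gamma:\ t=0,\ u=u_0(z),\ v=v_0(z),
\]
with $P(z,0)\neq0$ and $P(0,t)\neq 0$. To each prime factor of $P(z,0)$ we attach its multiplicity $k$ in $u_0$, and a partition $(e_1,e_2,\dots)$ read off from a Newton polygon of $P$. We show that the ordinary blow up of the generic point of $\Gamma$ always extends to a divisorial extraction $Y\la X$, and that $Y$ is canonical. If $X$ is terminal, then $Y$ is terminal if and only if, for each of these factors,
\[
GL_k(\C)\ \text{ has a dense orbit on }\ \prod_{e_i<k}\Gr(e_i,\C^k).
\]
In codimension two this accounts for all terminal contractions onto $\Gamma$. In higher codimension it accounts for those of smallest discrepancy; we do not treat contractions that are generically weighted blow ups.

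The criterion is a consequence of two more precise results, which apply whether $Y$ is terminal or not. Theorem~\ref{structure} gives the symbolic powers of the ideal of $\Gamma$, generators for their Rees algebra, the indices of $E$, and the condition for $E\la\Gamma$ to be equidimensional. Theorem~\ref{crepant} gives the exact number of crepant divisors of $Y$. Both allow singular centers lying as divisors on a $cA$ complete intersection, and both hold in mixed characteristic too. In characteristic zero the bare existence of $Y$ also follows from~\cite{BCHM}. We use neither the minimal model program nor resolution of singularities.

The method is to write down a basis of each symbolic power. The basis elements are generating polynomials for the subrepresentations of general representations of a bipartite quiver, as in Caldero--Chapoton~\cite{CC06} and Dupont~\cite{Dup11}. Cluster algebras were related to extremal neighborhoods in~\cite{HTU17}, following Mori's division algorithm~\cite{Mo02}. We need two properties of these polynomials. The first is a reciprocity, which is a case of a result of Fei~\cite{Fei23} and rests on Schofield's work~\cite{Sch92}. The second is that their leading terms do not cancel. For theta functions this was proved by Mandel~\cite{Man16} and by Cheung, Magee, Mandel and Muller~\cite{CMMM25}; we prove the version needed here, over any valued field. The crepant divisors are then counted by Riemann--Roch on a rational surface of the kind used by Corti, Filip and Petracci~\cite{CFP20}.

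The main theorems are stated in section~\ref{s:equations}. Section~\ref{s:polynomials} studies the generating polynomials, and the theorems are proved in sections~\ref{s:powers} and~\ref{s:sing}. In section~\ref{s:applications} we work out the cases $cA_1$, $cA_2$, $cA_3$, and give an application to singular space curves.

\section{Terminology and notation}

Germs of varieties are Henselian.

\begin{definition}
A point of a normal variety over an algebraically closed field is a $cA$ point if it is a hypersurface singularity and the quadratic part of its equation restricts to $xy$ on some plane. It is $cA_{d-1}$ if the equation can be written $uv=P$, with $P$ of multiplicity $d$ and independent of $u,v$.
\end{definition}

\begin{definition}
Let $X$ be normal and Gorenstein. Let $\Gamma\subset X$ be reduced of pure codimension $m+1\geq2$, with ideal $I$, and suppose that $X$ is regular at the generic points of $\Gamma$. An extraction of $\Gamma$ is a projective birational morphism $f\colon Y\la X$, with $Y$ normal, such that
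\begin{enumerate}
\item $f$ is an isomorphism over $X-\Gamma$ and the ordinary blow up over the generic points of $\Gamma$;
\item each component of the reduced exceptional divisor $E$ dominates a component of $\Gamma$;
\item $-E$ is $\mathbb{Q}$-Cartier and $f$-ample.
\end{enumerate}
\end{definition}

Then $K_Y=f^*K_X+mE$, and $f_*\sheaf_Y(-nE)$ is the symbolic power $I^{(n)}$. So $Y=\Proj\bigoplus I^{(n)}$ is unique. By a \emph{terminal contraction} onto $\Gamma$ we mean a projective birational morphism $Y\la X$ with $Y$ terminal and $-K_Y$ relatively ample, whose exceptional set is a prime divisor with image $\Gamma$. Its discrepancy is at least $m$, and equals $m$ exactly when it is the extraction of $\Gamma$. For $m=1$ this is automatic, as one sees by localizing at the generic point of $\Gamma$, because terminal surfaces are regular. Thus the divisorial extremal neighborhoods of~\cite{Tzi05} are extractions.

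We write $\ell(G;X,\Delta)$ for the log discrepancy of a divisor $G$, as in~\cite[\S2.1]{Ko13}. An exceptional divisor $G$ over $Y$ is \emph{crepant} if $\ell(G;Y)=1$.

All our quivers have finitely many sources, denoted $i$, finitely many sinks, denoted $j$, and one arrow from each source to each sink. Representations are always over $\C$, whatever the characteristic of $X$. For a vector $\beta=(a;b)$, with entries $a_i$ at the sources and $b_j$ at the sinks, put
\[
N(\beta)=\sum a_i,\qquad L(\beta)=\sum b_j,\qquad
\langle\beta,\beta'\rangle=\beta\cdot\beta'-N(\beta)L(\beta').
\]
The last expression is the Euler form $\dim\Hom-\dim\Ext^1$. The vector $\beta_+$ is obtained by replacing negative entries by zero, and $[r,n]$ is the vector with $r$ at every source and $n$ at every sink. Stability refers to the slope $N/(N+L)$. We will use the following results.

\begin{itemize}
\item[(S1)] A general representation of dimension $\beta+\beta'$ has a subrepresentation of dimension $\beta$ iff $\Ext^1(M,M')=0$ for some $M,M'$ of dimensions $\beta,\beta'$ \cite[Theorem 3.3]{Sch92}.
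\item[(S2)] For a general pair $C,M$ of given dimensions, $\dim\Hom(C,M)$ is the maximum of $\langle\dim C,\dim M'\rangle$ over the subrepresentations $M'\subset M$ \cite[Theorem 5.4]{Sch92}.
\item[(S3)] A general representation of dimension $\delta$ is a sum $\bigoplus V_s$ of general indecomposable representations, with $\Ext^1(V_s,V_{s'})=0$ for $s\neq s'$ \cite{Kac82}. Each $V_s$ is stable \cite[Theorem 6.1]{Sch92}.
\end{itemize}

The stability in~\cite{Sch92} is that of the antisymmetrized Euler form, which for our quivers is slope stability. The dimensions $\gamma_s$ of the $V_s$ are the \emph{summands} of $\delta$, and $\delta=\sum\gamma_s$ is its canonical decomposition. Since $\dim\Ext^1(V_s,V_s)=1-\langle\gamma_s,\gamma_s\rangle$, the representations of dimension $\delta$ have a dense orbit iff $\langle\gamma_s,\gamma_s\rangle=1$ for all $s$.

\begin{definition}
Let $\triangle(\gamma)$ be the convex hull of $(0,0)$, $(N(\gamma),0)$ and $(0,L(\gamma))$. For $\delta\geq 0$ with summands $\gamma_s$, let $\Pi(\delta)$ be the Minkowski sum of the $\triangle(\gamma_s)$. Its support function is
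\[
h_\delta(r,n)=\sum_s\max\{0,\ rN(\gamma_s),\ nL(\gamma_s)\}.
\]
We also put
\[
c(\delta)=\frac12\sum_s\Big(\gcd\big(N(\gamma_s),L(\gamma_s)\big)-\langle\gamma_s,\gamma_s\rangle\Big).
\]
For an arbitrary integral vector $\delta$, put $\Pi(\delta)=\Pi(\delta_+)$ and $h_\delta=h_{\delta_+}$.
\end{definition}

Adding vertices at which $\delta$ is zero changes none of these.

\section{Equations of the center and the main theorems}\label{s:equations}

\begin{definition}\label{standard}
A standard pair $\Gamma\subset X$ consists of the following data.
\begin{enumerate}
\item A local inclusion $(R,\m)\subset B$ of excellent regular local rings, and elements $t_1,\dots,t_m\in B$, $m=\dim B-\dim R\geq1$, such that $R\la B/(t)$ is an isomorphism. Thus $B\subset R[[t]]$.
\item An element $P=\sum_{s\geq0}P_s\in B$, where $P_s\in R[t]$ is a form of degree $s$, such that $0\neq P_0\in\m$ and $P\notin\m B$. We put $A=B[u,v]/(uv-P)$, $X=\Spec A$ and $S=\Spec A/(t)$.
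\item A reduced closed subscheme $\emptyset\neq\Gamma\subset S$, finite over $R$, all of whose components dominate $\Spec R$.
\end{enumerate}
\end{definition}

The next lemma shows that this covers the pairs that we want to study.

\begin{lemma}\label{normalform}
Let $0\in X$ be the germ of a normal variety over an algebraically closed field. Let $\Gamma\subset X$ be reduced, of pure dimension $g\geq1$ and codimension $m+1\geq2$. Suppose that either
\begin{enumerate}
\item[(a)] $0\in X$ is $cA$, and $\Gamma$ is smooth and not contained in $\operatorname{Sing}X$; or
\item[(b)] $\Gamma$ lies on a complete intersection $S$ of $m$ Cartier divisors, and $0\in S$ is $cA$.
\end{enumerate}
Then $\Gamma\subset X$ is the germ at the origin of a standard pair with the same $\Gamma$. In case (a) we may take $\Gamma\la\Spec R$ to be an isomorphism.
\end{lemma}

\begin{proof}
In both cases $X$ is a hypersurface in a smooth germ with coordinates $x,y,z_1,\dots,z_g,t_1,\dots,t_m$, such that $t$ vanishes on $\Gamma$, $z$ is a system of parameters of $\Gamma$, and the equation begins with $xy$ on $z=t=0$. In case (b), let $t$ define $S$ and let $z$ be general. In case (a), choose the coordinates so that $\Gamma=(x=y=t=0)$ and $z=t=0$ is tangent to a general plane. Let $R$ and $B$ be the Henselian rings of functions of $z$ and of $(z,t)$. Then $\Gamma$ is finite over $R$.

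The Hessian of $xy$ is invertible in every characteristic, so the critical locus of the equation with respect to $x,y$ is a section over $B$. After moving this section to $x=y=0$, the equation is $c_1x^2+c_2xy+c_3y^2=P$, with $P\in B$, $c_2$ a unit, and $c_1,c_3$ nonunits. By Hensel's lemma the left side factors as $uv$.

In case (b), $P_0\neq0$ because $S$ is normal. In case (a), $\Gamma$ is $t=0$, $u=u_0$, $v=v_0$ with $u_0,v_0\in R$, and we arrange $P_0\neq 0$ as follows. For $\lambda\in R^m$ put $t=t'+\lambda u$. Write $P(t)=P(t')+u\psi(z,t',u)$ and $v'=v-\psi$. Then $X$ is $uv'=P(t')$, and $t'=-\lambda u_0$ on $\Gamma$. After a translation of $t'$, the new $P_0$ is $P(-\lambda u_0)$. Suppose that $u_0\neq0$. Then this is nonzero for $\lambda=u_0^l\lambda_0$, if $l\gg0$ and the lowest nonzero form $P_s$ does not vanish at $\lambda_0$. The case $v_0\neq0$ is symmetric. If $u_0=v_0=0$, then $P_1\neq0$ because $X$ is generically smooth along $\Gamma$. The substitution gives $v'=-P_1(\lambda)$ on $\Gamma$, and for suitable $\lambda$ we are in the previous case.

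Finally, adding general linear forms in $t$ to $z_1,\dots,z_g$ gives $P\notin\m B$ and changes nothing on $S$.
\end{proof}

Symbolic powers, and the divisors with center in $\Gamma$ together with their discrepancies, are not affected by passing to the germ. So from now on $\Gamma\subset X$ is a standard pair.

Let $K$ be the fraction field of $R$. Then $S_K=\Spec K[u^{\pm1}]$, so $X$ is regular at the generic points of $\Gamma$. The subscheme $\Gamma_K\subset S_K$ is defined by a monic polynomial $Q=\sum Q_su^s\in R[u]$ with $Q_0\neq0$. Put $q=Q/Q_0$.

Let $\nu\colon K^*\la\Z$ be a valuation which is nonnegative on $R$, and let $\nu(P_s)$ be the least value of a coefficient of $P_s$. The function
\[
\pi_\nu(\tau)=\min_s\{\nu(P_s)+s\tau\},\qquad\tau\geq0,
\]
is concave, vanishes at $0$, and is eventually equal to $\nu(P_0)$. The same holds with $Q$ in place of $P$. Hence there are unique partitions $e$ and $k$ such that, for all \emph{integers} $\tau\geq0$,
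\[
\sum_i\min\{e_i,\tau\}=\pi_\nu(\tau),\qquad
\sum_j\min\{k_j,\tau\}=\min_s\{\nu(Q_s)+s\tau\}.
\]
We define $\delta_\nu=(e;k)$. If $\Gamma$ is the section $u=u_0$, $v=v_0$, then there is one sink and $k=\nu(u_0)$.

In the next three statements $\nu$ runs through the valuations of the prime factors $z_\nu$ of $P_0$. Let $\Lambda$ be the set of ratios $L(\gamma)/N(\gamma)$, where $\gamma$ is a summand of some $\delta_\nu$ and $N(\gamma)\neq0$. Put
\[
\rho_{r,n}=\prod_\nu z_\nu^{\,h_{\delta_\nu}(r,n)}.
\]

\begin{theorem}\label{structure}
Let $\Gamma\subset X$ be a standard pair.
\begin{enumerate}
\item For every $n\geq1$, restriction to $S$ gives an exact sequence
\[
0\la (t)\,I^{(n-1)}\la I^{(n)}\la\bigoplus_{r\in\Z}R\,\rho_{r,n}\,u^{-r}q^n\la0 .
\]
\item Take a regular subdivision of the half plane $\{(r,n):n\geq0\}$ which contains the rays $r/n\in\Lambda$. Then the $A$-algebra $\bigoplus I^{(n)}$ is generated by $t_1,\dots,t_m$ in degree one, together with one lift of $\rho_{r,n}u^{-r}q^n$ in degree $n$ for each primitive ray generator $(r,n)$ with $n>0$.
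\item The extraction $f\colon Y\la X$ of $\Gamma$ exists. Over the closed point of $\Spec R$ there is one point of $Y$ for each element of $\Lambda$, at which the Cartier index of $E$ is the denominator of that element. At all other points over it, $E$ is Cartier.
\item Let $\omega$ be the $\m$-adic order on $R$. All fibers of $E\la\Gamma$ have dimension $m$ iff $\ \Pi(\delta_\omega)=\sum_\nu\omega(z_\nu)\,\Pi(\delta_\nu)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{crepant}
The extraction $Y$ has canonical singularities. The number of its crepant divisors with center in $E$ is exactly
\[
\sum_\nu c(\delta_\nu).
\]
This number is zero iff, for every $\nu$, the representations of dimension $\delta_\nu$ have a dense orbit.
\end{theorem}

With one sink, a general representation is determined by the images of its maps, which have dimensions $\min\{e_i,k\}$. We therefore get the following.

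\begin{corollary}\label{smooth}
Let $0\in X$ be a terminal $cA$ germ of any dimension and characteristic. Let $\Gamma\not\subset\operatorname{Sing}X$ be a smooth subvariety through $0$ of codimension $m+1\geq2$, written as a section as in lemma~\ref{normalform}. A terminal contraction onto $\Gamma$ of discrepancy $m$ exists iff for every $\nu$, with $\delta_\nu=(e;k)$, the group $GL_k(\C)$ has a dense orbit on $\prod_{e_i<k}\Gr(e_i,\C^k)$. It is then the morphism of theorem~\ref{structure}. If $m=1$, there is no other terminal contraction onto $\Gamma$.
\end{corollary}

\textbf{Example 1.} Let $X$ be $uv=z^d+t_1^d+\dots+t_m^d$, and let $\Gamma$ be the curve $t=0$, $u=z^k$, $v=z^{d-k}$, with $0<k<d$. Then $\delta=(1,\dots,1;k)$ describes $d$ general lines in $\C^k$, and this representation is indecomposable. So $E$ has index $d/\gcd(d,k)$, and $Y$ has
\[
\tfrac12\big(k(d-k)-d+\gcd(d,k)\big)
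\]
crepant divisors with center in $E$. There are none iff $k=1$ or $k=d-1$.

\section{Polynomials of general representations}\label{s:polynomials}

Let $\beta=(a;b)$ be an integral vector and $M$ a general representation of dimension $\beta_+$. The \emph{type} of a subrepresentation $M'\subset M$ is $\beta'=(a';b')$, where $a'_i=\dim M'_i$ and $b'_j=\dim M_j/M'_j$. Let $\chi_{\beta'}$ be the Euler characteristic of the variety of subrepresentations of type $\beta'$. For a real vector $w$, define
\[
F_\beta(x;y)=\sum_{\beta'}\chi_{\beta'}\prod x_i^{a'_i}\prod y_j^{b'_j},\qquad
\mu(\beta,w)=\max_{\beta'}\ \beta'\cdot w,
\]
where $\beta'$ runs through the types that occur. A nonnegative integral vector below a type is again a type, so $\mu(\beta,w)=\mu(\beta,w_+)$. Put
\[
\phi_w(M')=\sum w_i\dim M'_i-\sum w_j\dim M'_j .
\]
This differs from $\beta'\cdot w$ by a constant. The polynomial $F_\beta$ has integer coefficients, and is invariant under the permutations of sources and of sinks that fix $\beta$.

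\begin{lemma}\label{divisible}
We have $F_\beta(x;0)=\prod(1+x_i)^{(a_i)_+}$, and the part of $F_\beta$ of degree $s$ in $y$ is divisible by $\prod(1+x_i)^{(a_i-s)_+}$. The same holds with $(x,a)$ and $(y,b)$ interchanged.
\end{lemma}

\begin{proof}
Fix subspaces $M'_j$ of total codimension $s$. Then $M'_i$ can be any subspace of the intersection of their preimages in $M_i$. This intersection has dimension $l_i\geq a_i-s$, and the choices contribute $\prod(1+x_i)^{l_i}$. Now stratify the choices of the $M'_j$ by the values of the $l_i$. For the last assertion fix the $M'_i$ instead; then $M'_j$ is any subspace that contains their images.
\end{proof}

The next lemma is the reciprocity mentioned in the introduction; compare~\cite{Fei23}.

\begin{lemma}\label{reciprocity}
For integral vectors $\beta,\delta$ we have $\mu(\beta,\delta)=\mu(\delta,\beta)$. Moreover, $\mu(\delta,[r,n])=h_\delta(r,n)$ for all real $r,n$.
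\end{lemma}

\begin{proof}
We may assume that $\beta=(a;b)$ and $\delta=(e;k)$ are nonnegative. Let $M,V$ be a general pair of representations with these dimensions. Tensoring their maps arrow by arrow gives
\[
\Phi\colon\bigoplus_iM_i\otimes V_i\la\bigoplus_jM_j\otimes V_j .
\]
It is enough to show that $\dim\ker\Phi=\max_{M'\subset M}\phi_\delta(M')$. Indeed the right side is $\mu(\beta,\delta)-b\cdot k$, and both $\Phi$ and $b\cdot k$ are symmetric in $M,V$. The inequality $\geq$ follows by restricting $\Phi$ to $M'$.

For the converse, define a representation $C$ by $C_i=V_i^*$ and $C_j=\coker(V_j^*\la\bigoplus V_i^*)$. Then $\ker\Phi=\Hom(C,M)$. Let $M^0\subset M$ be the largest subrepresentation which is zero at all sinks with $k_j>N(\delta)$. Since $C$ is zero at these sinks, $\Hom(C,M)=\Hom(C,M^0)$. The pair $C,M^0$ is general for its dimensions, and $\dim C_j=N(\delta)-k_j$ at the remaining sinks. So $\langle\dim C,\dim M'\rangle=\phi_\delta(M')$ for $M'\subset M^0$, and (S2) gives the inequality $\leq$.

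For the second assertion write $V=\bigoplus V_s$ as in (S3). The types for $V$ are the sums of types for the $V_s$. By stability, the points $(N(\beta'),L(\beta'))$ given by the types for $V_s$ lie in $\triangle(\gamma_s)$, and the three vertices occur.
\end{proof}

Roots of a polynomial may have fractional values, whereas $\delta_\nu$ is integral. The following lemma shows that nothing is lost by rounding.

\begin{lemma}\label{rounding}
Divide the sources into blocks, and likewise the sinks. Let $\delta\geq0$ be an integral vector whose entries in each block differ by at most one. Let $w$ be obtained by averaging $\delta$ over each block. Then $\mu([r,n],w)=h_\delta(r,n)$ for all integers $r,n$.
\end{lemma}

\begin{proof}
We may assume that $r,n\geq0$. Let $\mathfrak S$ be the group of permutations that preserve each block. Then $|\mathfrak S|w=\sum_{g\in\mathfrak S}g\delta$. Since $\mu([r,n],\cdot)$ is convex and $\mathfrak S$-invariant, lemma~\ref{reciprocity} gives the inequality $\leq$.

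Split a general representation of dimension $\delta$ as $V'\oplus V''$, where $V'$ is the sum of the $V_s$ with $rN(\gamma_s)>nL(\gamma_s)$. Let $\delta',\delta''$ be the two dimensions. Then $h_\delta(r,n)=rN(\delta')+nL(\delta'')$. By comparison of slopes, $\Hom(gV',g'V'')=0$ for all $g,g'\in\mathfrak S$. Hence $\langle g\delta',g'\delta''\rangle\leq0$, and $\langle\delta',\delta''\rangle=0$ by (S3). Applying this to the transposition of two vertices $p,p'$ of a block, we get
\[
(\delta'_p-\delta'_{p'})(\delta''_p-\delta''_{p'})\geq0 .
\]
The sum of the two factors is $0$ or $\pm1$, so one of them vanishes. As this holds for every pair $p,p'$, one of $\delta',\delta''$ is constant on the whole block. Therefore $\langle g\delta',g'\delta''\rangle=0$, and so $\Ext^1(gV',g'V'')=0$, for all $g,g'$.

By (S1), a general representation of dimension $|\mathfrak S|w$ has a subrepresentation of dimension $\sum g\delta'$. Thus $\mu(|\mathfrak S|w,[r,n])\geq|\mathfrak S|\,h_\delta(r,n)$, and reciprocity gives the inequality $\geq$.
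\end{proof}

We now come to the key step. Call $w$ \emph{generic} if $\phi_w$ does not vanish on any nonzero representation.

\begin{lemma}\label{injective}
Let $w$ be generic. Then $\phi_w$ attains its maximum at a unique subrepresentation $M'\subset M$. If $\beta'$ denotes its type, then the map
\[
\beta\longmapsto\epsilon(\beta)=\beta-[L(\beta'),N(\beta')]
\]
is injective on the set of all integral vectors.
\end{lemma}

\begin{proof}
The sum and the intersection of two maximizers are maximizers. Then $\phi_w$ vanishes on their quotient, so the two coincide.

It suffices to show that $\epsilon(\beta)$ determines $\beta'$. At a vertex where $w$ is negative the entry of $\beta'$ is zero, and deleting that vertex does not change the other entries. So we assume that all entries of $w$ are positive.

Call a representation \emph{positive} if $\phi_w>0$ on all its nonzero quotients, and \emph{negative} if $\phi_w<0$ on all its nonzero subrepresentations. These are open conditions, and there is no nonzero map from a positive to a negative representation. Now $M'$ is positive and $M''=M/M'$ is negative. With (S1) this gives
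\begin{equation}\label{eulerzero}
\langle\dim M',\dim M''\rangle=0 .
\end{equation}
Also, each map $\bigoplus_iM'_i\la M'_j$ is surjective and each map $M''_i\la\bigoplus_jM''_j$ is injective. Otherwise there would be a simple quotient or subrepresentation of the wrong sign.

To a representation $U$ of the opposite quiver we associate two representations $U^\pm$ of the original one:
\begin{align*}
U^+_i&=U_i, & U^+_j&=\coker\big(U_j\la\textstyle\bigoplus_iU_i\big),\\
U^-_i&=\ker\big(\textstyle\bigoplus_jU_j\la U_i\big), & U^-_j&=U_j .
\end{align*}
The space $\Ext^1(U',U)$ is the cokernel of the usual map from $\bigoplus_p\Hom(U'_p,U_p)$, the sum over all vertices, to $\Hom(\bigoplus_jU'_j,\bigoplus_iU_i)$. Its dual consists of the maps $\bigoplus_iU_i\la\bigoplus_jU'_j$ whose $j$-th component kills the image of $U_j$, and which send $U_i$ into $(U')^-_i$. In other words,
\begin{equation}\label{duality}
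\Ext^1(U',U)^*=\Hom\big(U^+,(U')^-\big).
\end{equation}

Write $N'=N(\beta')$, $L'=L(\beta')$, and consider the vectors
\[
\sigma=(a'_i\,;\,N'-b_j+b'_j),\qquad\sigma'=(L'-a_i+a'_i\,;\,b'_j).
\]
Let $\mathcal U$ be the open set of those $U$ of dimension $\sigma$ for which each map $U_j\la\bigoplus U_i$ has maximal rank and $U^+$ is positive. It is not empty: take $U_i=M'_i$ and $U_j=\ker(\bigoplus M'_i\la M'_j)\oplus\C^{(-b_j)_+}$, with the zero map on the second summand, so that $U^+=M'$. Dually, $M''$ shows that $(U')^-$ is negative for all $U'$ in a nonempty open set $\mathcal U'$ of representations of dimension $\sigma'$, which we may take closed under isomorphism. The Euler form of the opposite quiver on $(\sigma',\sigma)$ is
\[
\sigma'\cdot\sigma-L'N'=N'L'-\sum a'_i(a_i-a'_i)-\sum b'_j(b_j-b'_j),
\]
which is zero by~\eqref{eulerzero}. Hence by~\eqref{duality}
\begin{equation}\label{homzero}
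\Hom(U',U)=0\quad\text{for \emph{all} }U'\in\mathcal U',\ U\in\mathcal U .
\end{equation}

Now suppose that $\epsilon(\beta_1)=\epsilon(\beta_2)$, and use subscripts for the two sets of data. The difference $\sigma-\sigma'$ is $\epsilon(\beta)$ with the signs of the entries $j$ reversed. So $\sigma_1+\sigma'_2=\sigma_2+\sigma'_1$. Let $Z$ be a general representation of the opposite quiver with this dimension. By~\eqref{duality}, $\Ext^1$ vanishes from $\mathcal U'_2$ to $\mathcal U_1$. By (S1), $Z$ has a subrepresentation $Z_2$ of dimension $\sigma'_2$. The variety of all pairs $Z_2\subset Z$ is irreducible, so we may take $Z_2\in\mathcal U'_2$ and $Z/Z_2\in\mathcal U_1$. In the same way there is $Z_1\subset Z$ with $Z_1\in\mathcal U'_1$ and $Z/Z_1\in\mathcal U_2$. By~\eqref{homzero} the maps $Z_1\la Z/Z_2$ and $Z_2\la Z/Z_1$ vanish. Hence $Z_1=Z_2$. Thus $\sigma'_1=\sigma'_2$ and $\sigma_1=\sigma_2$, and so $\beta'_1=\beta'_2$.
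\end{proof}

Let $\Omega$ be any field with a valuation $\nu\colon\Omega^*\la\mathbb{Q}$, possibly trivial. For real $\xi,\tau$, let $\nu_{\xi,\tau}$ be its monomial extension to $\Omega[u^{\pm1},T^{\pm1}]$ in which $u$ has value $\xi$ and $T$ has value $\tau$.

\begin{proposition}\label{independence}
Let $\alpha_i,\eta_j\in\Omega^*$, put $w=(\nu(\alpha_i);\nu(\eta_j))$, and let $\beta$ be an integral vector. For $(r,n)\in\Z^2$ put
\[
\Theta_{r,n}=u^{-r}T^{-n}F_{\beta+[r,n]}(-T/\alpha_i\,;\,-u/\eta_j).
\]
Then for all real $\xi,\tau$ and all finite sums with $c_{r,n}\in\Omega$,
\begin{gather*}
\nu_{\xi,\tau}(\Theta_{r,n})=-r\xi-n\tau-\mu\big(\beta+[r,n],\,w-[\tau,\xi]\big),\\
\nu_{\xi,\tau}\Big(\sum c_{r,n}\Theta_{r,n}\Big)=\min\ \nu_{\xi,\tau}(c_{r,n}\Theta_{r,n}).
\end{gather*}
\end{proposition}

\begin{proof}
By continuity we may assume that $1,\xi,\tau$ are linearly independent over $\mathbb{Q}$. Then $w-[\tau,\xi]$ is generic. By lemma~\ref{injective} there is a single maximizing type $\beta'$, and $\chi_{\beta'}=1$. All other terms have strictly larger value, and the first formula follows. The leading monomial of $\Theta_{r,n}$ is $u^{L(\beta')-r}T^{N(\beta')-n}$. It determines $\epsilon(\beta+[r,n])$, and hence $(r,n)$. So the nonzero terms $c_{r,n}\Theta_{r,n}$ have distinct values, which gives the second formula.
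\end{proof}

\section{The symbolic powers}\label{s:powers}

We first replace $P$ by a polynomial. Let $P'=\sum_{s\leq d}P_s$, where $d$ is so large that $P'$ has a unit coefficient. Then $P$ and $P'$ have the same functions $\pi_\nu$. Put $A'=R[t,u,v]/(uv-P')$, and let $I'\subset A'$ be the ideal of $\Gamma$. For $n\leq d$ we have $A/(t)^n=A'/(t)^n$. The ideals $I^{(n)}$ and $I'^{(n)}$ contain $(t)^n$ and have the same image in this ring.

Take $\deg P'$ sources and $\deg q$ sinks. The polynomial $F_{[r,l]}$ is symmetric in $x$ and in $y$. Substitute $P_s/P_0$ for the $s$-th elementary symmetric function of $x$, and $Q_su^s/Q_0$ for that of $y$. Multiply the result by $u^{-r}$, and call it
\[
\theta_{r,l}\in K[t,u^{\pm1}],\qquad(r,l)\in\Z^2 .
\]
Given a valuation $\nu$ of $K$, we write $\nu_{\xi,\tau}$ also for the monomial valuation of $K[t,u^{\pm1}]$ in which $u$ has value $\xi$ and all of $t_1,\dots,t_m$ have value $\tau$.

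\begin{proposition}\label{basis}
For $n\geq0$, the ideal $I'^{(n)}$ is a free $R$-module with basis
\[
t^\kappa\rho_{r,l}\,\theta_{r,l},\qquad\kappa\in\Z_{\geq0}^m,\quad r\in\Z,\quad l=n-|\kappa| .
\]
Let $\nu\colon K^*\la\Z$ be a valuation which is nonnegative on $R$, and let $\xi,\tau\geq0$ be integers. Then the value of $\nu_{\xi,\tau}$ on a $K$-linear combination of this basis is the least value of its terms, and
\begin{equation}\label{value}
\nu_{\xi,\tau}(\theta_{r,l})=-r\xi-h_{\delta_\nu-[\tau,\xi]}(r,l).
\end{equation}
\end{proposition}

\begin{proof}
We start with the values. Put $t=\lambda T$, where $\lambda=(\lambda_1,\dots,\lambda_m)$ are new variables. Take the Gauss extension of $\nu$ to $K(\lambda)$, and extend it to an algebraic closure $\Omega$. Factor
\[
P'(\lambda T)/P_0=\prod(1-T/\alpha_i),\qquad q=\prod(1-u/\eta_j).
\]
Then $t^\kappa\theta_{r,l}=\lambda^\kappa T^n\Theta_{r,l}$, with $\beta=0$ in proposition~\ref{independence}. That proposition gives the assertion on linear combinations, and also
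\[
\nu_{\xi,\tau}(\theta_{r,l})=-r\xi-\mu\big([r,l],(w-[\tau,\xi])_+\big).
\]
Divide the $\alpha_i$ into blocks of equal value, and likewise the $\eta_j$. By the theory of Newton polygons the values in a block have an integral sum, and $\pi_\nu(\tau)=\sum\min\{\nu(\alpha_i)_+,\tau\}$. Replace the entries of $w_+$ in each block by integers with the same sum that differ by at most one. This does not change the last expression, or its analogue for $Q$, at integers $\tau$. So the resulting vector is $\delta_\nu$, up to order and zero entries. Since $\xi,\tau$ are nonnegative integers, the average of $(\delta_\nu-[\tau,\xi])_+$ over the blocks is $(w-[\tau,\xi])_+$. Now~\eqref{value} follows from lemma~\ref{rounding}.

Next we show that the $t^\kappa\theta_{r,l}$ form a $K$-basis of $(I'_K)^n$. Put $p=P'/P_0$. The ring $A'_K$ is the free $K[t]$-module on the elements $u^{-r}p^{r_+}$, and these are the $\theta_{r,l}$ for any fixed $l\leq0$. Thus our elements with $|\kappa|\geq n$ are a basis of $(t)^nA'_K$. By lemma~\ref{divisible}, the coefficient of $u^{-s}$ in any $\theta_{r,l}$ is divisible by $p^s$ for $s>0$. So $\theta_{r,l}\in A'_K$. Moreover $A'_K/(t)^n=K[t,u^{\pm1}]/(t)^n$, and the image of $(I'_K)^n$ there is
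\[
\bigoplus_{|\kappa|<n}t^\kappa q^{\,n-|\kappa|}K[u^{\pm1}].
\]
By the other half of lemma~\ref{divisible}, our elements with $|\kappa|<n$ lie in this image, and their terms of lowest degree in $t$ are $t^\kappa u^{-r}q^{\,n-|\kappa|}$. So they are a basis of it.

Finally, $I'_K$ is a finite intersection of maximal ideals, so $I'^{(n)}=A'\cap(I'_K)^n$. The ring $A'$ is free over $R[t]$ on the powers of $u$ and of $v=P'/u$, and $P'$ has a unit coefficient. Therefore $A'$ is the subset of $A'_K$ on which $\nu_{0,0}\geq0$ for all prime divisors $\nu$ of the factorial ring $R$. By~\eqref{value}, $\nu_{0,0}(\theta_{r,l})=-h_{\delta_\nu}(r,l)$. If $\nu(P_0)=0$ then $\delta_\nu=0$, since $\eta_j$ and $P_0/\eta_j$ are both integral over $R$. So a combination of the $t^\kappa\theta_{r,l}$ lies in $A'$ iff each coefficient lies in $R\rho_{r,l}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
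Part (1) can be checked modulo $(t)^n$, and hence in $A'$ with $d\geq n$. There it follows from proposition~\ref{basis}, because $\theta_{r,n}$ restricts to $u^{-r}q^n$ on $S$.

Let $\mathcal R=\bigoplus I^{(n)}$, and let $\overline{\mathcal R}=\bigoplus_{n\geq0}\bigoplus_rR\rho_{r,n}u^{-r}q^n$ be its restriction to $S$. All the $h_{\delta_\nu}$ are linear on each cone of the subdivision in (2). So the elements attached to the rays generate $\overline{\mathcal R}$. Part (2) now follows from (1) by induction on the degree.

To see (3), put $Y=\Proj\mathcal R$. It is normal, since the $I^{(n)}$ are defined by valuations. Choose $l$ such that $I^{(ln)}=(I^{(l)})^n$ for all $n$. Write $I^{(l)}\sheaf_Y=\sheaf_Y(-lE-E')$, where $E$ comes from the generic points of $\Gamma$ and $E'\geq0$ consists of the other exceptional divisors. If $E'\neq0$, then by ampleness $-n(lE+E')+E'$ has more sections than $-n(lE+E')$ for $n\gg0$. This is impossible, since the sections of both are $I^{(ln)}$. Hence $E'=0$, and $Y$ is the extraction.

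A multiple $nE$ is Cartier at a point of $Y$ iff $n$ belongs to the group generated by the degrees of the homogeneous elements of $\mathcal R$ that do not vanish at the point. By (1), outside $\Proj\overline{\mathcal R}$ one of $t_1,\dots,t_m\in\mathcal R_1$ does not vanish, so $E$ is Cartier. The rays $r/n\in\Lambda$ cut the half plane into the common domains of linearity of the $h_{\delta_\nu}$. In $\overline{\mathcal R}/\m\overline{\mathcal R}$, the product of two basis elements is a basis element if they lie in one of these cones, and is zero otherwise. So $\Proj\overline{\mathcal R}/\m\overline{\mathcal R}$ is a chain of toric curves, with a node for each ray. At the node with primitive ray generator $(r,n)$ the group of degrees is $n\Z$, and at all other points it is $\Z$. This proves (3).

It remains to show (4). Let $X_0,Y_0$ be the fibers over the closed point of $\Spec R$. By~\eqref{value},
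\[
\omega_{0,0}(\rho_{r,n}\theta_{r,n})=\sum_\nu\omega(z_\nu)h_{\delta_\nu}(r,n)-h_{\delta_\omega}(r,n).
\]
These numbers are nonnegative, and vanish for $n\leq0$. The condition in (4) says that they all vanish. Note that $\m A'$ is the subset of $A'$ on which $\omega_{0,0}>0$.

Suppose that they all vanish. By proposition~\ref{basis}, $I'^{(n)}\cap\m A'=\m I'^{(n)}$, that is, $\operatorname{Tor}_1^R(A'/I'^{(n)},R/\m)=0$. Taking $d\geq n$, we get the same for $A/I^{(n)}$. Hence $\mathcal R/\m\mathcal R$ embeds in a polynomial ring over the domain $A/\m A$. So $Y_0$ is integral and birational to $X_0$, which has dimension $m+1$. Therefore $\dim(E\cap Y_0)\leq m$, and by semicontinuity all fibers of $E\la\Gamma$ have dimension $m$.

Suppose instead that $\rho_{r,n}\theta_{r,n}\in\m A'$ for some $r$ and some $n>0$, and take $d\geq n$. Write this element as a polynomial in $t,u,v$ with coefficients in $\m$. The same polynomial defines an element of $I^{(n)}\cap\m A$. As an element of $\mathcal R_n$, it vanishes on $Y_0-E$. It does not vanish on all of $Y_0$, since its image in $\overline{\mathcal R}/\m\overline{\mathcal R}$ is not nilpotent. So $Y_0$ has a component contained in $E$. As $Y_0$ is defined by $\dim R$ equations, this component has dimension at least $m+1$, and it lies in a fiber of $E\la\Gamma$.
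\end{proof}

\section{Singularities of the extraction}\label{s:sing}

In this section we identify the crepant divisors of $Y$ with lattice points, and then count these points. For an integral vector $\delta\geq0$, put
\[
\mathcal H(\delta)=\big\{(\xi,\tau)\in\Z^2:\ (\xi,\tau)+\Pi(\delta-[\tau,\xi])\subset\Pi(\delta)\big\}.
\]
This set contains the origin and lies in $\Pi(\delta)$, so $\xi,\tau\geq0$ on it. If $\tau=0$, the inclusion gives $\xi+N(\delta)\leq N(\delta)$. Thus all its points other than the origin have $\tau\geq1$.

\begin{lemma}\label{points}
$Y$ is canonical. Its crepant divisors with center in $E$ are the monomial valuations $\nu_{\xi,\tau}$, where $\nu$ is the valuation of a prime factor of $P_0$ and $(0,0)\neq(\xi,\tau)\in\mathcal H(\delta_\nu)$.
\end{lemma}

\begin{proof}
The relative dualizing sheaf of $X$ over $B$ is generated by $du/u$. So $X$ has the same log discrepancies as $\mathbb{P}^1_B$ with the boundary $(u=0)+(u=\infty)$. These are at least $1$, except for the two boundary divisors, which have no center on $X$. Hence $X$, and with it $Y-E$, is canonical.

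Let $W$ be the blow up of $\mathbb{P}^1_B$ along $t=0$, let $H$ be the preimage of $t=0$, and put $D=H+(u=0)+(u=\infty)$. With canonical divisors defined by $du/u$, we have $K_W+D=mH$. Let $G$ be an exceptional divisor over $Y$ with center in $E$, and put $\tau=\ord_G(t)=\ord_GH\geq1$. Then
\begin{equation}\label{discrepancy}
\ell(G;Y)=\ell(G;W,D)+m(\tau-\ord_GE).
\end{equation}
Here $\ord_GE=\inf_n\ord_G(I^{(n)})/n\leq\tau$, because $(t)\subset I$.

Let $\mathfrak p$ be the center of $G$ on $\Spec R$. If $\mathfrak p=0$, then $G$ lies over a generic point of $\Gamma$, where $Y$ is regular, so $\ell(G;Y)\geq2$. Otherwise let $z_1,\dots,z_h$ be regular parameters of $R_{\mathfrak p}$. The divisor $D+\sum(z_l=0)$ has simple normal crossings at the center of $G$. So it is log canonical there, and
\[
\ell(G;W,D)\geq\sum_l\ord_Gz_l\geq1 .
\]
Hence $Y$ is canonical.

The divisors of log discrepancy zero over a reduced simple normal crossing pair are obtained by repeatedly blowing up strata, in any characteristic \cite[2.11, 2.22]{Ko13}. They are therefore exactly the monomial divisors. It follows that $\ell(G;W,D)=1$ iff $\ord_G=\nu_{\xi,\tau}$ for a prime divisor $\nu$ of $R$ and an integer $\xi$. Here $\nu_{\xi,\tau}$ is defined on $B[u^{\pm1}]\subset R[[t]][u^{\pm1}]$ by the same formula as before. By~\eqref{discrepancy}, the crepant divisors with center in $E$ are then the $\nu_{\xi,\tau}$ with $\xi,\tau\in\Z$, $\tau\geq1$, such that
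\begin{equation}\label{condition}
\nu_{\xi,\tau}(I^{(n)})\geq n\tau
\end{equation}
for all $n\geq 0$.

For $n=0$ this condition says that $0\leq\xi\leq\pi_\nu(\tau)$, both for $A$ and for $A'$. Assume it, fix $n$, and truncate $P$ at $d\geq n+\xi$. Then $(t)^n$ has value at least $n\tau$ in both rings, and so does $P/u-P'/u$. Hence~\eqref{condition} holds for $I^{(n)}$ iff it holds for $I'^{(n)}$. By proposition~\ref{basis}, the conditions~\eqref{condition} for all $n$ therefore amount to
\[
r\xi+l\tau+h_{\delta_\nu-[\tau,\xi]}(r,l)\leq h_{\delta_\nu}(r,l)\qquad\text{for all }(r,l)\in\Z^2 .
\]
This means that $(\xi,\tau)\in\mathcal H(\delta_\nu)$. If $\nu(P_0)=0$, then $\delta_\nu=0$ and there is no such point with $\tau\geq1$.
\end{proof}

\begin{proposition}\label{count}
The set $\mathcal H(\delta)$ has $1+c(\delta)$ points. A summand $\gamma$ contributes zero to $c(\delta)$ if $\langle\gamma,\gamma\rangle=1$, and a positive number otherwise.
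\end{proposition}

\begin{proof}
Write $\delta=(e;k)$. Fix distinct numbers $\alpha_i\in\C^*$ and distinct numbers $\eta_j\in\C^*$. In the plane with coordinates $(T,u)$, consider the points $(\alpha_i,0)$ and $(0,\eta_j)$. Let $J_\delta\subset\C[T,u]$ be the ideal of polynomials with multiplicities at least $e_i$ and $k_j$ at these points. We abbreviate $F_\beta(-T/\alpha_i;-u/\eta_j)$ to $f_\beta$.

\smallskip
\textbf{Claim 1.} The polynomials $T^\xi u^\tau f_{\delta-[\tau,\xi]}$, $\xi,\tau\geq0$, form a basis of $J_\delta$. Their Newton polygons are $(\xi,\tau)+\Pi(\delta-[\tau,\xi])$. The Newton polygon of a linear combination contains those of all its nonzero terms.

\smallskip
The assertions on Newton polygons, and linear independence, follow from lemma~\ref{reciprocity} and proposition~\ref{independence} for the trivial valuation. The polynomials lie in $J_\delta$ by lemma~\ref{divisible}. If an element of $J_\delta$ is divisible by $u^\tau$, then its coefficient of $u^\tau$ is a multiple of
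\[
\prod(1-T/\alpha_i)^{(e_i-\tau)_+}=f_{\delta-[\tau,\xi]}(T,0).
\]
So by subtracting finitely many of our polynomials we can make it divisible by $u^{\tau_0}$, where $\tau_0\geq e_i$ for all $i$. For $\tau\geq\tau_0$ our polynomials are $T^\xi u^\tau\prod(1-u/\eta_j)^{(k_j-\xi)_+}$, and these span $J_\delta\cap(u^{\tau_0})$. This proves the claim.

It follows that $\#\mathcal H(\delta)$ is the dimension of the space of elements of $J_\delta$ with Newton polygon in $\Pi(\delta)$. We compute this dimension on a surface. Take a smooth projective toric compactification of the plane whose fan refines the normal fans of all $\triangle(\gamma_s)$. Let $\Sigma$ be its blow up at our points. The birational transform of the toric boundary is a member of $|-K_\Sigma|$.

For a summand $\gamma$, let $C_\gamma\subset\Sigma$ be the birational transform of the curve $f_\gamma=0$. The Newton polygon of $f_\gamma$ is $\triangle(\gamma)$. By lemma~\ref{divisible}, its multiplicities at our points are exactly the entries of $\gamma$, and equal its orders of vanishing along the axes. Hence
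\[
\#\mathcal H(\delta)=h^0\Big(\Sigma,\sum_sC_{\gamma_s}\Big).
\]
Computing lattice perimeters and mixed areas of triangles, we find that
\begin{align*}
-K_\Sigma\cdot C_\gamma&=\gcd(N(\gamma),L(\gamma)),\\
C_\gamma\cdot C_{\gamma'}&=\max\{N(\gamma)L(\gamma'),N(\gamma')L(\gamma)\}-\gamma\cdot\gamma'
=-\min\{\langle\gamma,\gamma'\rangle,\langle\gamma',\gamma\rangle\}.
\end{align*}
Let $\gamma\neq\gamma'$ be summands. Both Euler numbers are nonnegative by (S3). One of them is zero, since there cannot be nonzero maps in both directions between nonisomorphic stable representations. So $C_\gamma\cdot C_{\gamma'}=0$.

\smallskip
\textbf{Claim 2.} If $C_\gamma$ is not nef, then it is reduced and irreducible.

\smallskip
Let $C'$ be a component with $C_\gamma\cdot C'<0$. It is defined by an irreducible factor $g$ of $f_\gamma$, with $g(0,0)=1$. Let $\gamma'\leq\gamma$ be the vector of multiplicities of $g$. These multiplicities equal the orders of vanishing of $g$ along the axes, because this is so for $f_\gamma$. The Newton polygon of $g$ is a Minkowski summand of $\triangle(\gamma)$, and so is homothetic to it. Hence it is $\triangle(\gamma')$, the vectors $\gamma$ and $\gamma'$ have the same slope, and $\langle\gamma,\gamma'\rangle=-C_\gamma\cdot C'>0$.

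Expand $g\in J_{\gamma'}$ in the basis of Claim 1. The coefficient of $f_{\gamma'}$ is $g(0,0)=1$, so $\Pi(\gamma')\subset\triangle(\gamma')$. By lemma~\ref{reciprocity} this says that a general representation $V'$ of dimension $\gamma'$ is semistable. Since $\langle\gamma,\gamma'\rangle>0$, a stable representation of dimension $\gamma$ has a nonzero map to $V'$. The slopes are equal, so this map is injective. Hence $\gamma'=\gamma$ and $g=f_\gamma$, which proves the claim.

If $\langle\gamma,\gamma\rangle\leq0$, then $C_\gamma^2\geq0$, so $C_\gamma$ is nef by Claim 2. The contribution of $\gamma$ to $c(\delta)$ is clearly positive. If $\langle\gamma,\gamma\rangle=1$, then $C_\gamma^2=-1$, so $C_\gamma$ is reduced and irreducible. As $K_\Sigma\cdot C_\gamma<0$, it is a $(-1)$-curve. So $\gcd(N(\gamma),L(\gamma))=1$, and the contribution of $\gamma$ is zero.

By the orthogonality above, the $(-1)$-curves $C_{\gamma_s}$ are fixed in $|\sum C_{\gamma_s}|$ with their full multiplicities. Let $C$ be the sum of the other $C_{\gamma_s}$. It is effective and nef, and either $C=0$ or $-K_\Sigma\cdot C>0$. On a rational surface with effective anticanonical class, a nef divisor of positive anticanonical degree has $h^1=0$, by Harbourne~\cite[Theorem III.1]{Har97}. So Riemann--Roch gives
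\[
\#\mathcal H(\delta)=h^0(\Sigma,C)=1+\tfrac12(C^2-K_\Sigma\cdot C).
\]
There are no cross terms in $C^2$. For distinct summands this was shown above, and a repeated summand with $\langle\gamma,\gamma\rangle\leq0$ has $\langle\gamma,\gamma\rangle=0$ by (S3). So the right side is $1+c(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{crepant}]
Lemma~\ref{points} and proposition~\ref{count} give the first two assertions. Moreover, $c(\delta_\nu)=0$ iff $\langle\gamma,\gamma\rangle=1$ for all summands $\gamma$ of $\delta_\nu$. This is the condition for a dense orbit.
\end{proof}

\section{Applications}\label{s:applications}

In the first two subsections $\Gamma\subset X$ is as in corollary~\ref{smooth}. The number of parts of $e$ is $\pi_\nu(1)$. Since $\nu\leq\omega$ on $R$, this is at most the multiplicity of $P$. So over a $cA_{d-1}$ point there are at most $d$ Grassmannians.

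\subsection{The $cA_1$ and $cA_2$ cases}

A quiver with one sink and at most three sources is of Dynkin type, so it has finitely many orbits in each dimension.

\begin{corollary}
If $0\in X$ is $cA_1$ or $cA_2$, then the extraction of $\Gamma$ is always a terminal contraction.
\end{corollary}

\subsection{The $cA_3$ case}

A product of at most four Grassmannians $\Gr(e_i,\C^k)$, $0<e_i<k$, has no dense orbit iff there are four of them and $\sum e_i=2k$ \cite[Theorem 5.1]{CHZ15}. Also $\sum e_i=\nu(u_0)+\nu(v_0)$, and all $e_i$ are less than $k$ iff $\pi_\nu(k-1)=\sum e_i$. This gives the following.

\begin{corollary}
If $0\in X$ is $cA_3$, then the extraction of $\Gamma$ fails to be terminal iff, for some $\nu$ and some $k\geq2$,
\[
\nu(u_0)=\nu(v_0)=k,\qquad\pi_\nu(1)=4,\qquad\pi_\nu(k-1)=2k .
\]
\end{corollary}

\textbf{Example 2.} Let $X$ be the complex threefold $uv=t^4+z^{13}$, and let $\Gamma$ be the curve $t=0$, $u=z^5$, $v=z^8$. Then
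\[
\delta=(4,3,3,3;5)=(2,2,2,2;3)+(2,1,1,1;2).
\]
The first vector on the right describes four general planes in $\C^3$, and the second describes $\C^2$ with three distinct lines in it. Both are indecomposable. The spaces of maps from the first to the second and back have dimensions $0$ and $1$, which are the Euler numbers. So there are no extensions, and these are the summands. Hence $Y$ is terminal, with points of index $8$ and $5$. It is one of the semistable neighborhoods of~\cite[\S5]{Tzi05}.

In theorem~\ref{structure}(2) we may take the rays $(1,1)$, $(1,2)$, $(2,5)$, $(3,8)$, $(1,3)$, $(0,1)$. With $x=u-z^5$, the generators of degrees $2,3,5,8$ are
\[
g_2=v-z^8+z^3x,\quad g_3=z^2g_2-x^2,\quad g_5=g_2^2+zxg_3,\quad g_8=(g_3g_5+t^8)/z .
\]

\textbf{Remark.} This contraction is not a weighted blow up for any embedding $X\subset\mathbb{A}^5$, so the bound on the ambient dimension stated in~\cite[Theorem 1.2]{CCC24} does not hold for it. To see this, give the coordinates $z,x,t,g_2$ the weights $0,1,1,2$. The equation of $X$ is $z^3g_3+xg_2=t^4$, with initial form $z^3g_3$. So the part of weight at most two of any element of $I^{(3)}$ is a multiple of $g_3$, and such an element has no linear term. Thus four of the five coordinates of $\mathbb{A}^5$ have order at most two along $E$. In a weighted blow up, a homogeneous coordinate which is nonzero at a point of $E$ gives a local equation of a positive multiple of $E$. Hence only the fifth coordinate can be nonzero at the points of index $5$ and $8$, and these two points would coincide.

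\subsection{Singular curves in smooth threefolds}

Lemma~\ref{normalform}(b) applies to curves on a surface with an $A_n$ singularity.

\begin{corollary}
Let $\Gamma$ be a reduced curve germ in a smooth threefold over an algebraically closed field of any characteristic. If $\Gamma$ lies on a surface with an $A_n$ singularity, then its symbolic Rees algebra is finitely generated and its extraction is canonical.
\end{corollary}

Some hypothesis on a singular center is necessary, since there are complex space curves whose symbolic Rees algebra is not finitely generated~\cite{GNW94}.

\textbf{Example 3.} Let $X$ be $uv=z^2+t$, and let $\Gamma$ consist of $l\geq3$ general lines on the cone $t=0$. Then $\delta=(2;1,\dots,1)$ is its own only summand, and $\langle\delta,\delta\rangle=4-l$. So $Y$ has $\lfloor l/2\rfloor-1$ crepant divisors. It is terminal only for $l=3$, and then it has index two. For $l=3$ over $\C$ this is the extraction of Prokhorov and Reid described in~\cite{Duc16}.

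\end{document}
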